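\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, top=3cm, left=2.5cm, right=2.5cm, bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\pts}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\omegabar}{\overline{\Omega}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}
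\newcommand{\seqn}[2]{\left\langle #1 :\, #2\right\rangle}

\begin{document}

\title{Measure zero modulo ideals without filter games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gavalov\'a and Mej\'ia attached to each ideal $J$ on $\omega$ two families $\Ncal^*_J\subseteq\Ncal_J$ of Lebesgue null sets. Using infinite games, they showed that these families detect the Baire property of $J$ and the near coherence of two ideals. We give short proofs of these theorems from one elementary lemma, which is proved by changing a real one coordinate at a time.

The same lemma determines all inclusions between these families. It follows that the filter dichotomy is equivalent to ``$\Ncal^*_J=\Ncal_J$ for all non-meager $J$'', and also to ``$\Ncal_J$ is the same for all non-meager $J$''. This answers two of their questions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

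A subset of the Cantor space is null exactly when it is covered infinitely often by a sequence of clopen sets that covers almost every point only finitely often. Gavalov\'a and Mej\'ia~\cite{GM} studied what happens when ``covered infinitely often'' is understood modulo an ideal $J$ on $\omega$. Asking for a $J$-positive set of indices gives a family $\Ncal_J$, and asking for a set of indices in the dual filter gives a family $\Ncal^*_J$ (see Definition~\ref{def:NJ}). Write $\Ncal$ for the null ideal, $\Mcal$ for the meager ideal, and $\Ecal$ for the family of subsets of $F_\sigma$ null sets. Then
\[\Ecal\subseteq\Ncal^*_J\subseteq\Ncal_J\subseteq\Ncal.\]
The main result of~\cite{GM} tells when the two outer inclusions are proper. It comes in two parts.

\begin{mainthm}[{\cite[Thm.~A]{GM}}]\label{mainA}
For an ideal $J$ on $\omega$, these conditions are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
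\item $J$ is a set with the Baire property;
\item $\Ncal_J=\Ncal$;
\item $\Ncal^*_J=\Ecal$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[{\cite[Thm.~B]{GM}}]\label{mainB}
For an ideal $J$ on $\omega$, these conditions are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $J$ lacks the Baire property;
\item $\Ncal_J\subsetneq\Ncal$;
\item $\Ecal\subsetneq\Ncal^*_J$;
\item every set in $\Ncal_J$ has non-meager complement;
\item $\Mcal\cap\Ncal\nsubseteq\Ncal_J$;
\item $\Ncal^*_J\nsubseteq\Mcal$.
\end{enumerate}
\end{mainthm}

A companion result characterizes Blass' notion of near coherence~\cite{blass86} (see Definition~\ref{def:nc}).

\begin{mainthm}[{\cite[Thm.~C]{GM}}]\label{mainC}
For ideals $J$ and $K$ on $\omega$, these conditions are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $J$ is nearly coherent with $K$;
\item $\Ncal^*_J\cup\Ncal^*_K\subseteq\Ncal^*_{K'}\subseteq\Ncal_{K'}\subseteq\Ncal_J\cap\Ncal_K$ for some ideal $K'$;
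\item $\Ncal^*_J\subseteq\Ncal_K$.
\end{enumerate}
\end{mainthm}

The only earlier proofs we know are the original ones. Their core is the construction of three strategies: two in the game of Bartoszy\'nski and Scheepers~\cite{BSch}, for Theorems~\ref{mainA} and~\ref{mainB}, and one in the game of Eisworth~\cite{Eis01}, for Theorem~\ref{mainC}. The strategies involve self-supported closed sets and a sequence of clopen sets built by recursion along a tree. The required reals are then obtained from the theorems that describe when these games have winning strategies.

We replace all of this by one observation, Main Lemma~\ref{mainlemma}, which does not mention ideals. Suppose that almost every real lies in only finitely many of the clopen sets $c_n$. Then, for almost every $z\subseteq\omega$, there is a relation $R$ on $\omega$, with all its horizontal and vertical sections finite, such that
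\[\set{n}{z\sd a\in c_n}\subseteq^* R[a]\qquad\text{for \emph{every} }a\subseteq\omega.\]
Thus one choice of $z$ takes care of the measure, and the required reals can be written down as modifications of $z$. The only theorem about ideals that we quote for Theorems~\ref{mainA} and~\ref{mainB} is the classical description of meager ideals (Theorem~\ref{talagrand}), which the original proof also uses. For Theorem~\ref{mainC} we quote none.

Changing one coordinate at a time is an old device, known in computer science as the hybrid argument. The comparison of families of sets through relations such as $R$ is the \emph{subcoherence} of Banakh and Zdomskyy~\cite{BZ}. We show that subcoherence describes exactly the inclusions between the families $\Ncal_J$ and $\Ncal^*_J$ (Theorem~\ref{classification}). This has the following consequence, which appears to be new.

\begin{mainthm}\label{mainD}
These assertions are equivalent:
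\begin{enumerate}[label=\rm(\roman*)]
\item the filter dichotomy;
\item $\Ncal^*_J=\Ncal_J$ for every non-meager ideal $J$;
\item $\Ncal_J=\Ncal_K$ for all non-meager ideals $J$ and $K$.
\end{enumerate}
\end{mainthm}

Together with known consistency results, this gives negative answers to Questions~8.2 and~8.3 of~\cite{GM} (Corollary~\ref{answers}). We do not treat the results of~\cite{GM} on cardinal characteristics, nor its auxiliary lemmas on category relative to closed sets.

\subsection*{Structure of the paper}
Section~\ref{sec:basic} contains the definitions and the easy case of ideals with the Baire property. Section~\ref{sec:nonmeager} proves the Main Lemma and Theorems~\ref{mainA} and~\ref{mainB}. Theorems~\ref{mainC} and~\ref{mainD} are proved in Section~\ref{sec:coh}, and Section~\ref{sec:Q} raises a question.

\section{Null sets modulo ideals and semifilters}\label{sec:basic}

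We begin with notation. The Cantor space is identified with $\pts(\omega)$ and carries the usual product measure $\mu$. Each $n<\omega$ is identified with $\{0,\dots,n-1\}$, and $a\subseteq^* b$ means that $a\smallsetminus b$ is finite. Each translation $x\mapsto z\sd x$, where $\sd$ is the symmetric difference, is a measure preserving homeomorphism of $\pts(\omega)$.

An \emph{ideal} is a family $J\subsetneq\pts(\omega)$ that is closed under subsets and finite unions and includes the family $\Fin$ of finite sets. We put $J^+:=\pts(\omega)\smallsetminus J$ and $J^d:=\set{\omega\smallsetminus a}{a\in J}$. A \emph{semifilter} is a non-empty family $S$ of infinite subsets of $\omega$ such that $a\in S$ and $a\subseteq^* b$ imply $b\in S$. Both $J^d$ and $J^+$ are semifilters, which lets us treat them together.

\begin{definition}\label{def:NJ}
For a sequence $\bar c=\seqn{c_n}{n<\omega}$ of clopen sets and $x\subseteq\omega$, let
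\[\bar c(x):=\set{n<\omega}{x\in c_n},\qquad N(\bar c):=\set{x}{\bar c(x)\text{ is infinite}}.\]
Let $\omegabar$ consist of those $\bar c$ for which $N(\bar c)$ is null. For a semifilter $S$, put
\[L_S(\bar c):=\set{x}{\bar c(x)\in S},\qquad \Lcal_S:=\set{X}{X\subseteq L_S(\bar c)\text{ for some }\bar c\in\omegabar}.\]
The objects defined in~\cite{GM} are the special cases
\[N_J(\bar c):=L_{J^+}(\bar c),\quad N^*_J(\bar c):=L_{J^d}(\bar c),\quad \Ncal_J:=\Lcal_{J^+},\quad \Ncal^*_J:=\Lcal_{J^d}.\]
\end{definition}

By the Borel--Cantelli lemma, $\bar c\in\omegabar$ whenever $\sum_n\mu(c_n)<\infty$. The arguments in the rest of this section are essentially those of~\cite[Sec.~2]{GM}. We include them to keep the proof complete.

\begin{fact}\label{fin}
$\Ncal_\Fin=\Ncal$ and $\Ncal^*_\Fin=\Ecal$. Hence $\Ecal\subseteq\Ncal^*_J\subseteq\Ncal_J\subseteq\Ncal$ for every ideal $J$.
\end{fact}
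\begin{proof}
For $\bar c\in\omegabar$, the set $N_\Fin(\bar c)=N(\bar c)$ is null and $N^*_\Fin(\bar c)=\bigcup_m\bigcap_{n\geq m}c_n$ is an $F_\sigma$ subset of it. So $\Ncal_\Fin\subseteq\Ncal$ and $\Ncal^*_\Fin\subseteq\Ecal$.

If $X$ is null, cover it for each $m$ by a sequence of clopen sets whose measures add up to less than $2^{-m}$. Merging these sequences gives $\bar c\in\omegabar$ with $X\subseteq N(\bar c)$. If $X\subseteq\bigcup_nF_n$ for closed null sets $F_0\subseteq F_1\subseteq\cdots$, compactness gives clopen sets $c_n\supseteq F_n$ with $\mu(c_n)<2^{-n}$. Then $\bar c\in\omegabar$ and $X\subseteq N^*_\Fin(\bar c)$.

The last claim holds because $\Fin^d\subseteq J^d\subseteq J^+\subseteq\Fin^+$.
\end{proof}

\begin{definition}[cf.~{\cite[Sec.~6]{BZ}}]
For $R\subseteq\omega\times\omega$ and $a\subseteq\omega$, let $R[a]:=\set{n}{(\exists\,k\in a)\ k\,R\,n}$. The relation $R$ is \emph{finite-to-finite} if $R[a]$ and $R^{-1}[a]$ are finite for all finite $a$. A semifilter $S$ is \emph{subcoherent} to a semifilter $T$, written $S\Subset T$, if some finite-to-finite $R$ satisfies $R[a]\in T$ for all $a\in S$.
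\end{definition}

\begin{lemma}\label{monotone}
If $S\Subset T$ then $\Lcal_S\subseteq\Lcal_T$.
\end{lemma}
\begin{proof}
Let $R$ witness $S\Subset T$ and let $\bar c\in\omegabar$. The finite unions $d_n:=\bigcup\set{c_k}{k\,R\,n}$ are clopen, and $\bar d(x)=R[\bar c(x)]$ for all $x$. Hence $N(\bar d)\subseteq N(\bar c)$, so $\bar d\in\omegabar$, and $L_S(\bar c)\subseteq L_T(\bar d)$.
\end{proof}

For a finite-to-one $f\colon\omega\to\omega$ and an ideal $J$, the family $f^\to(J):=\set{b}{f^{-1}[b]\in J}$ is again an ideal. Note that both $f$ and $f^{-1}$ are finite-to-finite relations.

\begin{corollary}\label{image}
If $J$ and $K$ are ideals, $f$ is finite-to-one and $f^\to(J)\subseteq K$, then $\Ncal^*_J\subseteq\Ncal^*_K\subseteq\Ncal_K\subseteq\Ncal_J$.
\end{corollary}
\begin{proof}
If $a\in J^d$ then $f^{-1}[\omega\smallsetminus f[a]]\subseteq\omega\smallsetminus a\in J$, so $f[a]\in K^d$. If $b\in K^+$ then $f^{-1}[b]\in J^+$. Thus $J^d\Subset K^d\subseteq K^+\Subset J^+$, and Lemma~\ref{monotone} applies.
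\end{proof}

From now on, a \emph{partition} is a partition $\seqn{I_k}{k<\omega}$ of $\omega$ into non-empty finite sets.

\begin{theorem}[Jalali-Naini, Talagrand~{\cite[Thm.~21]{Tal}}; see also~{\cite[Sec.~4.1]{BJ}}]\label{talagrand}
An ideal $J$ has the Baire property iff it is meager, iff there is a partition $\seqn{I_k}{k<\omega}$ such that no member of $J$ includes infinitely many $I_k$.
\end{theorem}

\begin{corollary}\label{meagercase}
Every ideal $J$ with the Baire property satisfies $\Ncal_J=\Ncal$ and $\Ncal^*_J=\Ecal$.
\end{corollary}
\begin{proof}
Take a partition as in Theorem~\ref{talagrand}, and let $f$ have value $k$ on $I_k$. Then $f^\to(J)=\Fin$. Apply Corollary~\ref{image} with $K=\Fin$, and then Fact~\ref{fin}.
\end{proof}

\section{Non-meager ideals}\label{sec:nonmeager}

In this section we prove Theorems~\ref{mainA} and~\ref{mainB}. The following lemma takes the place of the games.

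\begin{mainlemma}\label{mainlemma}
Let $\bar c\in\omegabar$. For almost every $z\subseteq\omega$ there is a finite-to-finite relation $R$ such that
\[\bar c(z\sd a)\subseteq^* R[a]\qquad\text{for all }a\subseteq\omega.\]
\end{mainlemma}
\begin{proof}
The translates of $N(\bar c)$ by finite sets are countably many null sets. Let $z$ be any real outside them, so that $\bar c(z\sd s)$ is finite for every finite $s$. Define
\[i\,R\,n\quad\text{iff}\quad z\sd s\notin c_n\ \text{ and }\ z\sd(s\cup\{i\})\in c_n\ \text{ for some } s\subseteq i.\]
For fixed $i$, every such $n$ lies in the finite set $\bigcup_{t\subseteq i+1}\bar c(z\sd t)$. For fixed $n$, membership in the clopen set $c_n$ depends only on the coordinates below some $\ell_n$, so $i\,R\,n$ implies $i<\ell_n$. Thus $R$ is finite-to-finite.

Since $\bar c(z)$ is finite, it remains to show that each $n\in\bar c(z\sd a)\smallsetminus\bar c(z)$ is in $R[a]$. Put $x_i:=z\sd(a\cap i)$. Then $x_0\notin c_n$ and $x_{\ell_n}\in c_n$, so $x_i\notin c_n$ and $x_{i+1}\in c_n$ for some $i$. As $x_i\neq x_{i+1}$, we have $i\in a$, and $s:=a\cap i$ witnesses $i\,R\,n$.
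\end{proof}

For an ideal $J$ and a finite-to-finite $R$, put $J^R:=\set{a\subseteq\omega}{R[a]\in J}$. When $\bar c$, $z$ and $R$ are as in the Main Lemma, we get at once
\begin{equation}\label{avoid}
z\sd a\notin N_J(\bar c)\qquad\text{for all }a\in J^R.\tag{$*$}
\end{equation}
A standard application of Theorem~\ref{talagrand} shows that $J^R$ is large when $J$ is.

\begin{lemma}\label{pullback}
Let $J$ be a non-meager ideal and let $R$ be finite-to-finite.
\begin{enumerate}[label=\rm(\alph*)]
\item For any partition $\seqn{I_k}{k<\omega}$, some union of infinitely many $I_k$ is in $J^R$.
\item $J^R$ is non-meager.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): The sets $R[I_k]$ are finite, and each $n$ belongs to only finitely many of them. So $\set{b}{(\exists\,k\geq m)\ R[I_k]\subseteq b}$ is open dense for every $m$. Some $b\in J$ lies in all these open sets, and then $\bigcup\set{I_k}{R[I_k]\subseteq b}$ is as required.

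(b): The family $J^R$ is either $\pts(\omega)$ or an ideal. In the second case, use (a) and Theorem~\ref{talagrand}.
\end{proof}

All the examples we need come from one partition.

\begin{definition}\label{def:e}
Fix a partition $\seqn{P_k}{k<\omega}$ with $|P_k|=k+1$, and let $p\colon\omega\to\omega$ have value $k$ on $P_k$. Put
\[e_k:=\set{x}{x\cap P_k=\emptyset},\qquad H:=\set{x}{P_k\subseteq x\text{ for only finitely many }k}.\]
\end{definition}

The events $x\cap P_k=\emptyset$ and $P_k\subseteq x$ both have measure $2^{-k-1}$, so $\bar e\in\omegabar$ and $\mu(H)=1$. The complement of $H$ is a dense $G_\delta$ set, so $H$ is meager.

\begin{theorem}\label{nonmeagercase}
Let $J$ be a non-meager ideal.
\begin{enumerate}[label=\rm(\alph*)]
\item For every $\bar c\in\omegabar$, the complement of $N_J(\bar c)$ is non-meager.
\item The meager null set $H\cap N(\bar e)$ is not in $\Ncal_J$.
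\item $N^*_J(\bar e)$ is non-meager.
\end{enumerate}
\end{theorem}
\begin{proof}
(a): By~\eqref{avoid}, the complement includes a translate of some $J^R$. Apply Lemma~\ref{pullback}(b).

(b): Let $\bar c\in\omegabar$. Since $\mu(H)=1$, we can take $z$ and $R$ as in Main Lemma~\ref{mainlemma} with $z\in H$. By Lemma~\ref{pullback}(a), some $a\in J^R$ is a union of infinitely many $P_k$. Then $z\smallsetminus a\in H\cap N(\bar e)$. On the other hand, $z\smallsetminus a=z\sd(z\cap a)$ and $z\cap a\in J^R$, so $z\smallsetminus a\notin N_J(\bar c)$ by~\eqref{avoid}.

(c): We have $\bar e(x)=\omega\smallsetminus p[x]$, so $N^*_J(\bar e)=J^p$. Apply Lemma~\ref{pullback}(b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainA} and~\ref{mainB}]
Closed null sets are nowhere dense, so $\Ecal\subseteq\Mcal$. Item numbers below refer to Theorem~\ref{mainB}.

If $J$ has the Baire property, then $\Ncal_J=\Ncal$ and $\Ncal^*_J=\Ecal$ by Corollary~\ref{meagercase}. So (ii)--(vi) all fail; for (iv), use the complement of $H$.

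If $J$ lacks the Baire property then it is non-meager, and Theorem~\ref{nonmeagercase} gives (iv), (v) and (vi). In view of Fact~\ref{fin}, (v) implies (ii) and (vi) implies (iii).

This proves Theorem~\ref{mainB}. By Fact~\ref{fin}, the conditions of Theorem~\ref{mainA} are the negations of (i)--(iii).
\end{proof}

\section{The role of coherence}\label{sec:coh}

The Main Lemma also gives the converse of Lemma~\ref{monotone}.

\begin{theorem}\label{classification}
For semifilters $S$ and $T$, we have $\Lcal_S\subseteq\Lcal_T$ iff $S\Subset T$.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{monotone}. For the other, choose $\bar c\in\omegabar$ with $L_S(\bar e)\subseteq L_T(\bar c)$, and take $z$ and $R$ from Main Lemma~\ref{mainlemma}. The relation $R':=\set{(k,n)}{n\in R[P_k]}$ is finite-to-finite. Given $a\in S$, let $x:=z\smallsetminus p^{-1}[a]$. Then $a\subseteq\bar e(x)$, so $x\in L_S(\bar e)$ and hence $\bar c(x)\in T$. Since
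\[\bar c(x)\subseteq^* R[z\sd x]\subseteq R[p^{-1}[a]]=R'[a],\]
we conclude that $R'[a]\in T$.
\end{proof}

To obtain Theorems~\ref{mainC} and~\ref{mainD}, it remains to pass from relations to finite-to-one functions. This is done by grouping consecutive intervals, a standard method in the theory of near coherence (see e.g.~\cite{blass86,Eis01,BZ}). We claim no novelty for these combinatorial steps, but we give them in full.

\begin{definition}[{\cite{blass86,BL}}]\label{def:nc}
Ideals $J$ and $K$ are \emph{nearly coherent} if, for some finite-to-one $f$, one ideal includes both $f^\to(J)$ and $f^\to(K)$. The principle NCF says that this holds for all $J$ and $K$. The \emph{filter dichotomy} says that, for every non-meager ideal $J$, there is a finite-to-one $f$ such that $f^\to(J)$ is a maximal ideal.
\end{definition}

\begin{fact}\label{adjacent}
For every finite-to-finite $R$ there is a finite-to-one $h\colon\omega\to\omega$ such that $k\,R\,n$ implies $|h(k)-h(n)|\leq1$.
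\end{fact}
\begin{proof}
Choose $0=m_0<m_1<\cdots$ with $R[m_j]\cup R^{-1}[m_j]\subseteq m_{j+1}$, and let $h$ have value $j$ on $[m_j,m_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
For (i)$\Rightarrow$(ii), take a finite-to-one $f$ and an ideal $K'\supseteq f^\to(J)\cup f^\to(K)$, and apply Corollary~\ref{image} twice. The implication (ii)$\Rightarrow$(iii) is trivial.

Assume (iii). By Theorem~\ref{classification}, some $R$ witnesses $J^d\Subset K^+$. Take $h$ from Fact~\ref{adjacent}, and define finite-to-one functions $f_j(n):=\lfloor(h(n)+j)/2\rfloor$ for $j<2$. Whenever $k\,R\,n$, we have $f_j(k)=f_j(n)$ for some $j$.

Suppose that neither $f_0$ nor $f_1$ witnesses near coherence. Then there are $u_j\in f_j^\to(J)$ and $v_j\in f_j^\to(K)$ with $u_j\cup v_j=\omega$. The set $a:=f_0^{-1}[v_0]\cap f_1^{-1}[v_1]$ is in $J^d$, because its complement is included in $f_0^{-1}[u_0]\cup f_1^{-1}[u_1]$. But $R[a]\subseteq f_0^{-1}[v_0]\cup f_1^{-1}[v_1]\in K$, which contradicts the choice of $R$.
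\end{proof}

We can now also decide when the middle inclusion of Fact~\ref{fin} is proper.

\begin{theorem}\label{equal}
An ideal $J$ satisfies $\Ncal^*_J=\Ncal_J$ iff $f^\to(J)$ is maximal for some finite-to-one $f$.
\end{theorem}
\begin{proof}
By Theorem~\ref{classification}, the equality means that $J^+\Subset J^d$. Suppose that $f^\to(J)$ is maximal. If $a\in J^+$ then $f[a]\notin f^\to(J)$, so $f^{-1}[f[a]]\in J^d$ by maximality. Hence the relation $f(k)=f(n)$ witnesses $J^+\Subset J^d$.

Conversely, let $R$ witness $J^+\Subset J^d$ and take $h$ from Fact~\ref{adjacent}. For some $r<3$, the set $a:=\set{k}{h(k)+r\equiv1\pmod 3}$ is in $J^+$. Let $f(n):=\lfloor(h(n)+r)/3\rfloor$, so that $f(k)=f(n)$ whenever $k\in a$ and $k\,R\,n$. Given $u\subseteq\omega$, pick $v\in\{u,\omega\smallsetminus u\}$ with $a\cap f^{-1}[v]\in J^+$. Then $f^{-1}[v]\supseteq R[a\cap f^{-1}[v]]\in J^d$, so $\omega\smallsetminus v\in f^\to(J)$. Thus $f^\to(J)$ is maximal.
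\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainD}]
Theorem~\ref{equal} gives (i)$\Leftrightarrow$(ii).

(ii)$\Rightarrow$(iii): Let $J$ and $K$ be non-meager. Given a partition $\seqn{I_k}{k<\omega}$, Theorem~\ref{talagrand} yields an infinite $w$ with $\bigcup_{k\in w}I_k\in J$. The sets that include $I_k$ for infinitely many $k\in w$ form a dense $G_\delta$ set, which meets $K$. So some member of $J\cap K$ includes infinitely many $I_k$. Therefore $J\cap K$ is non-meager, again by Theorem~\ref{talagrand}. Both $\Ncal_J$ and $\Ncal_K$ lie between $\Ncal^*_{J\cap K}$ and $\Ncal_{J\cap K}$, and these two families are equal by (ii).

(iii)$\Rightarrow$(ii): Let $J$ be non-meager and let $K\supseteq J$ be a maximal ideal. Then $\Ncal_J=\Ncal_K$, so some $R$ witnesses $J^+\Subset K^+$ by Theorem~\ref{classification}. For $b\in K^d$, the set $R[\omega\smallsetminus R^{-1}[b]]$ is disjoint from $b$. It is therefore in $K$, which forces $\omega\smallsetminus R^{-1}[b]\in J$. So $R^{-1}$ witnesses $K^d\Subset J^d$. As $K^+=K^d$, we get $\Ncal_J=\Ncal_K=\Ncal^*_K\subseteq\Ncal^*_J\subseteq\Ncal_J$.
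\end{proof}

Blass and Laflamme~\cite{BL} showed that the filter dichotomy is consistent with ZFC. Mildenberger and Shelah~\cite{MS} showed that NCF is consistent with the failure of the filter dichotomy. Hence Theorem~\ref{mainD} settles Questions~8.2 and~8.3 of~\cite{GM}, in this order:

\begin{corollary}\label{answers}
Each of the following is consistent relative to $\mathrm{ZFC}$.
\begin{enumerate}[label=\rm(\alph*)]
\item $\mathrm{NCF}$ holds, and $\Ncal_J\neq\Ncal_K$ for some non-meager ideals $J$ and $K$.
\item $\Ncal^*_J=\Ncal_J$ for every non-meager ideal $J$.
\end{enumerate}
\end{corollary}

\section{An open question}\label{sec:Q}

Following~\cite[Sec.~7.2]{GM}, define $\Lcal^-_S$ like $\Lcal_S$, but using only sequences with $\sum_n\mu(c_n)<\infty$. Since $\bar e$ is such a sequence, the proof of Theorem~\ref{classification} shows that $\Lcal^-_S\subseteq\Lcal^-_T$ implies $S\Subset T$. The proof of Lemma~\ref{monotone} does not carry over, because it may use one set $c_k$ too many times.

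\begin{question}
Which combinatorial relation between semifilters $S$ and $T$ is equivalent to $\Lcal^-_S\subseteq\Lcal^-_T$?
\end{question}

\end{document}
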